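\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{RR}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EDP}{\textup{\textsc{EDP}}}
\newcommand{\VDP}{\textup{\textsc{VDP}}}
\newcommand{\ESC}{\textup{\textsc{Exact Set Cover}}}
\newcommand{\NPoly}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}}
\newcommand{\WK}{\ensuremath{\mathsf{WK}[1]}}
\newcommand{\Oh}{\mathcal{O}}

\title{Edge-Disjoint Paths Has a Polynomial Kernel on Interval Graphs\\
but Not on Chordal Graphs, Unless \NPoly}
\author{Claude}
\date{Autonomous unpublished manuscript}

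\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Edge-Disjoint Paths} problem (\EDP), $k$ given pairs of vertices of an undirected graph are to be joined by paths that share no edge. Chaudhary, Gahlawat, W{\l}odarczyk, and Zehavi [IPEC 2023] asked whether \EDP{} has a polynomial kernel on chordal graphs. We prove that it has none unless \NPoly, and that it is \WK-hard on this class.

We also identify the source of the hardness. On every chordal graph, polynomial-time contraction rules bring the maximum degree down to $2k$ and the diameter down to $\Oh(k^3)$. This gives polynomial kernels on interval graphs and on chordal graphs of bounded leafage. More generally, on intersection graphs of subtrees of a tree of pathwidth $p$, we obtain a kernel of size $k^{\Oh(p)}$, and we show that the exponent must be $\Omega(p)$ unless \NPoly.
\end{abstract}

\noindent\textbf{Keywords:} Kernelization, Edge-Disjoint Paths, Chordal Graphs, Interval Graphs.

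\section{Introduction}

An instance of \textsc{Edge-Disjoint Paths} (\EDP) consists of an undirected graph and $k$ terminal pairs, and the question is whether the pairs can be joined by paths no two of which share an edge. Together with its vertex-disjoint counterpart (\VDP), it is one of the basic routing problems of algorithmic graph theory. It is $\mathsf{NP}$-complete~\cite{EIS}, and it is fixed-parameter tractable with respect to $k$ by the work of Robertson and Seymour~\cite{RS}.

The next question is whether an instance can be shrunk, in polynomial time, to an equivalent one of size polynomial in $k$. Such a procedure is a \emph{polynomial kernel}. Unless \NPoly, there is none for \VDP{} on general graphs~\cite{BTY}, and none for either problem on planar graphs~\cite{WZ}.

Subclasses of chordal graphs have been more hospitable. Heggernes et al.~\cite{HHLS} found polynomial kernels for both problems on split graphs, and Ahn et al.~\cite{AJKL} found one for \VDP{} on well-partitioned chordal graphs. Chaudhary et al.~\cite{CGWZ} improved these kernels and added kernels for \EDP{} on threshold graphs, block graphs, and clique paths. Their main open question, a direction also suggested in~\cite{WZ}, is whether the two problems have polynomial kernels on all chordal graphs. This paper answers the question for \EDP.

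\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Graph Class} & \textbf{Result for EDP} & \textbf{Reference}\\
\hline
Chordal & no polynomial kernel; \WK-hard & Theorem~\ref{T:main}\\
Host pathwidth at most $p$ & no kernel of size $\Oh(k^{(p-4)/12-\varepsilon})$, for $p\ge7$ & Theorem~\ref{T:exponent}\\
Host pathwidth at most $p$ & $2^{\Oh(p)}k^{5p+2}$ vertex kernel & Theorem~\ref{T:kernels}\\
Leafage at most $\ell$ & $\Oh(\ell k^5)$ vertex kernel & Theorem~\ref{T:kernels}\\
Interval & $\Oh(k^5)$ vertex kernel & Theorem~\ref{T:kernels}\\
\hline
Split & $\Oh(k^{2.75})$ vertex kernel & \cite{CGWZ}\\
Block & $\Oh(k^2)$ vertex kernel & \cite{CGWZ}\\
Threshold, Clique Path & $\Oh(k)$ vertex kernel & \cite{CGWZ}\\
\hline
\end{tabular}
\caption{Our results, followed by those of Chaudhary et al. The kernel lower bounds hold unless \NPoly.}
\label{tab}
\end{table}

\subsection{Our Contribution}

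Table~\ref{tab} lists our results. The main one is negative.

\begin{theorem}\label{T:main}
Unless \NPoly, \EDP{} on chordal graphs, parameterized by $k$, has no polynomial compression, and hence no polynomial kernel. Moreover, the problem is \WK-hard.
\end{theorem}

Under the conjecture of Hermelin et al.~\cite{HKSWW}, \WK-hardness also excludes polynomial Turing kernels.

The difficulty is that chordality forces many edges into any construction, and each of them is a potential shortcut. The known remedy is to put a terminal pair on every unwanted edge~\cite{HHLS,CGWZ}, but then $k$ grows with the graph. We arrange the graph as a binary search tree in which only one branch is usable at a time. The terminal pairs that occupy the unwanted edges are placed at the root, and their paths are forced down whichever branch is selected. Thus, one set of pairs serves all the nodes at a given depth, of which there may be exponentially many.

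Next, we show that this branching is unavoidable. The following reduction applies to every chordal graph.

\begin{theorem}\label{T:reduction}
Given an instance of \EDP{} with $k$ pairs on a connected chordal graph, we can compute in polynomial time, by contracting edges, an equivalent instance on a chordal multigraph of maximum degree at most $2k$ and diameter less than $400k^3$.
\end{theorem}

Chordal graphs are the intersection graphs of subtrees of a host tree~\cite{Gavril}. We call the least pathwidth of such a tree the \emph{host pathwidth} of the graph. Interval graphs and split graphs have host pathwidth at most one.

\begin{theorem}\label{T:kernels}
\EDP{} admits a kernel with $\Oh(k^5)$ vertices on interval graphs, with $\Oh(\ell k^5)$ vertices on chordal graphs of leafage at most $\ell$, and with $2^{\Oh(p)}k^{5p+2}$ vertices on chordal graphs of host pathwidth at most $p$.
\end{theorem}

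One algorithm achieves all three bounds, and it does not need a host tree as input. It outputs a complete graph, and it may increase the number of pairs to the square of the stated number of vertices. To our knowledge, no polynomial kernel was known on interval graphs; their subclasses of threshold graphs and clique paths are treated in~\cite{CGWZ}.

Finally, the exponent in Theorem~\ref{T:kernels} has to grow linearly with $p$.

\begin{theorem}\label{T:exponent}
Let $p\ge7$ and $\varepsilon>0$. Unless \NPoly, \EDP{} on chordal graphs of host pathwidth at most $p$ has no compression of size $\Oh(k^{(p-4)/12-\varepsilon})$.
\end{theorem}

Under this assumption, the optimal kernel size for host pathwidth $p$ is therefore $k^{\Theta(p)}$.

\subsection{Brief Survey of Related Works}

\EDP{} is $\mathsf{NP}$-hard already on complete graphs~\cite{CGWZ}, and hence on each class in Table~\ref{tab}. Golovach et al.~\cite{GPRS} excluded polynomial kernels on interval graphs for a variant of \VDP{} in which every pair is confined to its own set of vertices.

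The lower bound closest to ours is that of W{\l}odarczyk and Zehavi~\cite{WZ} for planar graphs. We follow their general plan of storing a large set family in a gadget that is accessed by few paths. Their gadget depends on planar topology, which is of no help here. We use two further known devices: the equivalence between undirected and directed routing for Eulerian acyclic instances, due to Vygen~\cite{Vygen}, and a choice gadget in the style of Even, Itai, and Shamir~\cite{EIS}.

On the algorithmic side, Kawarabayashi and Kobayashi~\cite{KK} showed that \EDP{} simplifies considerably on Eulerian and on $4$-edge-connected graphs. Our first reduction rule is essentially their rule for vertices of high degree. The use of triangles to lengthen trails in Lemma~\ref{L:switch} comes from Catlin's theory of collapsible graphs~\cite{Catlin}. Shortening a long terminal-free region with the help of minimum cuts is also a step in the planar kernel of~\cite{WZ} for the parameter $k$ plus treewidth.

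\subsection{Organization of the paper}

Section~\ref{S:prelim} fixes notation and states the results that we import. Theorems~\ref{T:reduction} and~\ref{T:kernels} are proved in Section~\ref{S:upper}, and Theorems~\ref{T:main} and~\ref{T:exponent} in Section~\ref{S:lower}. These two sections are independent of each other. Section~\ref{S:concl} lists open problems.

\section{Preliminaries}\label{S:prelim}

We write $[n]=\{1,\dots,n\}$.

\subsection{Graph Notations}

Input graphs are simple and connected. Intermediate graphs may have parallel edges but no loops, and degrees count parallel edges. For a vertex set $S$, the set of edges with exactly one end in $S$ is $\delta(S)$. To \emph{contract} $S$ is to identify its vertices, deleting loops and keeping parallel edges. A \emph{trail} is a walk that repeats no edge. A path may consist of a single vertex.

\subsection{Problem Statements}

\noindent\fbox{\parbox{0.97\linewidth}{
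\underline{\textsc{Edge-Disjoint Paths} (\EDP):}\\
\textbf{Input:} A graph $G$ and a multiset of $k\ge1$ pairs of vertices.\\
\textbf{Question:} Can each pair be given a path between its two vertices so that no edge lies on two of these paths?}}

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\underline{\ESC:}\\
\textbf{Input:} An integer $n$ and a family $\mathcal{F}$ of subsets of $[n]$.\\
\textbf{Question:} Can $[n]$ be partitioned into members of $\mathcal{F}$?}}

\medskip
We also call terminal pairs \emph{demands}. The following exchange argument underlies the hardness proofs in~\cite{HHLS,CGWZ}. When we apply it, we say that we \emph{cancel} the demand.

\begin{lemma}\label{L:cancel}
Suppose that $e$ is an edge between $x$ and $y$ and that $(x,y)$ is a demand. Deleting $e$ and one copy of the demand gives an equivalent instance. The same holds for directed paths in a digraph if $e$ is directed from $x$ to $y$.
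\end{lemma}
\begin{proof}
A solution of the smaller instance is completed by $e$. Conversely, let $P$ serve the demand in a solution of the larger instance. If another path uses $e$, replace $e$ in that path by $P$ and shorten the resulting walk to a path. In either case, discard $P$.
\end{proof}

\subsection{Parameterized Complexity}

A \emph{compression of size $f(k)$} maps, in polynomial time, an instance with parameter $k$ to an equivalent instance of some fixed language with at most $f(k)$ bits. It is a \emph{kernel} if the target is the problem itself. A \emph{polynomial parameter transformation} is a polynomial-time reduction that increases the parameter at most polynomially. The class \WK{} and hardness for it are defined through these transformations~\cite{HKSWW}. We need two results.

\begin{proposition}[\cite{HKSWW}]\label{P:wk}
\ESC{} parameterized by $n$ is \WK-complete.
\end{proposition}

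\begin{proposition}[\cite{DM,DvM}]\label{P:dm}
Let $d\ge3$ and $\varepsilon>0$. Unless \NPoly, \ESC{} with sets of size $d$ has no compression of size $\Oh(n^{d-\varepsilon})$.
\end{proposition}

Dell and Marx~\cite{DM} state Proposition~\ref{P:dm} for kernels of \textsc{Perfect $d$-Dimensional Matching}. Their proof applies the lemma of Dell and van Melkebeek~\cite{DvM}, which allows an arbitrary target language.

\subsection{Graph Classes}

A \emph{clique decomposition} is a tree decomposition in which every bag is a clique. Its tree is the \emph{host tree}. A (multi)graph is \emph{chordal} if it has no induced cycle of length at least four or, equivalently, if it has a clique decomposition~\cite{Gavril}. It is an \emph{interval graph} if the host tree can be a path. The \emph{leafage} and the \emph{host pathwidth} are the minimum number of leaves and the minimum pathwidth of a host tree, respectively. Contracting a connected set preserves a clique decomposition on the same host tree.

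\begin{observation}\label{O:pw}
\leavevmode
\begin{enumerate}
\item[(i)] A tree of pathwidth $p\ge1$ has a path whose removal leaves pathwidth at most $p-1$.
\item[(ii)] If removing a path from a tree leaves pathwidth at most $p$, where $p\ge0$, then the tree has pathwidth at most $p+1$.
\item[(iii)] Attaching any number of leaves to the nodes of a tree increases its pathwidth by at most one.
\end{enumerate}
\end{observation}

These facts are standard. For (i), join a node of the first bag to a node of the last bag. For (ii), follow the path and add the current node to all the bags of the components attached to it. For (iii), put each leaf into its own copy of a bag containing its neighbor.

\section{Kernelization Results on EDP}\label{S:upper}

Let $G$ be the chordal input graph. Attach a new pendant vertex to each of the $2k$ ends of the demands, and move the demands to these vertices. Let $T$ be the set of the new vertices. We denote the current multigraph by $H$. We only contract connected sets disjoint from $T$, so $H-T$ is always a connected chordal contraction of $G$.

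\medskip
\noindent\textbf{Overview.} Both reduction rules contract a set that can realize every pairing of the edges leaving it. A vertex of high degree lies in such a set by Menger's theorem. A long shortest path yields many clique separators in a row. Every path across this region visits all of them, and the triangles at the separators allow us to make any two such paths meet. Paths that meet can exchange their ends, so every pairing can be realized.

\subsection{A Bound on the Degrees}

\begin{definition}[Router]
A nonempty set $S\subseteq V(H)\setminus T$ is a \emph{router} if, for every collection of disjoint pairs of edges of $\delta(S)$, there are edge-disjoint paths in $H[S]$, one for each pair, joining the ends in $S$ of its two edges.
\end{definition}

A router induces a connected graph. Indeed, as $H$ is connected, every component of $H[S]$ is incident with $\delta(S)$, and any two edges of $\delta(S)$ can be joined inside $S$.

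\begin{lemma}\label{L:router}
Contracting a router gives an equivalent instance.
\end{lemma}
\begin{proof}
Contraction turns a solution into edge-disjoint walks, which contain the required paths. Conversely, in a solution after the contraction, the paths through the new vertex define disjoint pairs of edges of $\delta(S)$. Join these pairs inside $S$.
\end{proof}

\begin{RR}[RR\ref{RR1}]\label{RR1}
If a vertex $v$ has degree more than $2k$, then find a set $S$ with $v\in S\subseteq V(H)\setminus T$ that minimizes $|\delta(S)|$, and contract it.
\end{RR}

\begin{lemma}\label{L:RR1}
The set $S$ in RR\ref{RR1} is a router with $|S|\ge2$. Hence, RR\ref{RR1} is safe.
\end{lemma}
\begin{proof}
We have $|\delta(S)|\le|\delta(T)|=2k$, so $S\ne\{v\}$. By Menger's theorem, there are $|\delta(S)|$ edge-disjoint paths from $v$ to $T$. Each of them uses exactly one edge of $\delta(S)$, and their initial segments join $v$ to all these edges inside $S$. Any pairing is realized by joining the corresponding segments at $v$.
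\end{proof}

\subsection{A Switching Lemma}

In this subsection, we consider a multigraph with $2\lambda$ distinguished pendant edges, called \emph{stubs}, of which $\lambda$ are \emph{left} and $\lambda$ are \emph{right}. A \emph{system} is a family of $\lambda$ edge-disjoint trails, each of which begins with a stub and ends with another stub. A system thus defines a pairing of all the stubs. A trail is \emph{crossing} if it joins a left stub to a right stub.

\begin{lemma}\label{L:switch}
Let $W_1,\dots,W_m$, where $m>6\lambda^2$, be disjoint vertex sets that avoid the leaves of the stubs, and let $K_i\subseteq W_i$ be cliques. Suppose that
\begin{enumerate}
\item[(i)] there is a system of crossing trails;
\item[(ii)] every crossing trail meets every $K_i$;
\item[(iii)] any two distinct vertices of $K_i$ have a common neighbor in $W_i$.
\end{enumerate}
Then every pairing of the $2\lambda$ stubs is defined by some system.
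\end{lemma}
\begin{proof}
Choose a system of crossing trails with as many edges as possible, and call its edges \emph{used}. All later systems will consist of exactly the used edges. First, we note the following property.
\begin{quote}
$(*)$ Let $x,y,w$ form a triangle, where $x$ and $y$ are incident with used edges. If no edge $xy$ is used, then some edge $xw$ and some edge $wy$ are used.
\end{quote}
Otherwise, by symmetry, no edge $xy$ or $wy$ is used. If an edge $xw$ is used, replace it by the detour through $y$. If not, insert the whole triangle into a trail at $x$. Both changes contradict maximality.

Next, we describe an operation that keeps the pairing and the used edges.
\begin{quote}
$(\dagger)$ Let $P\ne R$ be trails of a system. Suppose that $R$ contains $q\ge3$ edges that lie in distinct sets $W_i$ and have an end on $P$. Then we can move $q-2$ of these edges to $P$, changing no trail other than $P$ and $R$.
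\end{quote}
Indeed, let $x$ and $x'$ be ends on $P$ of the first and the last of these edges along $R$. The subtrail of $R$ between these occurrences of $x$ and $x'$ contains the other $q-2$ edges. Exchange it with a subtrail of $P$ between $x$ and $x'$.

We claim that any two crossing trails $P$ and $Q$ of a system can be made to share a vertex by applying $(\dagger)$. The other trails need not be crossing. Suppose that $P$ and $Q$ are vertex-disjoint. For each $i$, choose $x_i\in K_i$ on $P$, choose $y_i\in K_i$ on $Q$, and choose a common neighbor $w_i\in W_i$. By $(*)$, either an edge $x_iy_i$ is used, or edges $x_iw_i$ and $w_iy_i$ are used. Since $m>2\lambda+4\lambda^2$, one of the following cases occurs.

\smallskip
\noindent\textbf{Case 1: some trail $R$ contains an edge $x_iy_i$ for three indices $i$.}
As $P$ and $Q$ are disjoint, $R$ is neither of them. By $(\dagger)$, we move one of these edges to $P$, which then meets $Q$.

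\smallskip
\noindent\textbf{Case 2: for five indices $i$, the edges $x_iw_i$ lie on one trail $R$ and the edges $w_iy_i$ lie on one trail $R'$.}
Here $R\ne Q$ and $R'\ne P$, and possibly $R=R'$. If $R\ne P$, apply $(\dagger)$ to $P$ and $R$. In either case, $P$ now contains $w_i$ for three of these indices, and $Q$ is unchanged. Suppose that $P$ and $Q$ are still disjoint. Then none of the three edges $w_iy_i$ has moved to $P$, so they all remain on $R'$, and $R'\ne Q$. Applying $(\dagger)$ to $P$ and $R'$ makes $P$ meet $Q$. This proves the claim.

\smallskip
Two trails with a common vertex can be cut there and reconnected according to any pairing of their four stubs. By the claim, we can therefore transpose the right stubs of any two crossing trails, and so obtain every bijection between left and right stubs.

Finally, consider an arbitrary target pairing. It has as many left--left pairs as right--right pairs, so group them into couples $\{e,e'\},\{f,f'\}$. First realize the bijection that contains the left--right pairs of the target and that sends $e$ to $f$ and $e'$ to $f'$ for every couple. Then, one couple at a time, make its two crossing trails meet and reconnect them as required.
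\end{proof}

\subsection{A Bound on the Diameter}

Suppose that $H-T$ has vertices $x$ and $y$ at distance $L\ge400k^3$. For $0\le i<L$, delete from $H-T$ all vertices at distance at most $i$ from $x$, and let $C_i$ be the component containing $y$. Let $K_i$ be the neighborhood of $C_i$ in $H-T$. Let $V_i$ consist of all vertices of $H$ except those of $C_i$ and the vertices of $T$ attached to $C_i$. Then $V_0\subseteq V_1\subseteq\dots\subseteq V_{L-1}$.

\begin{observation}\label{O:layers}
Let $1\le i<L$. Then $K_i$ is a clique contained in $V_i\setminus V_{i-1}$, and every edge of $\delta(V_i)$ has an end in $K_i$. If $i<L-1$, then any two distinct vertices of $K_i$ have a common neighbor in $V_{i+1}\setminus V_i$.
\end{observation}
\begin{proof}
The vertices of $K_i$ are at distance exactly $i$ from $x$ and are adjacent to $C_i$, so they lie in $C_{i-1}\setminus C_i$. The statement on $\delta(V_i)$ follows from the definition. For distinct $z,z'\in K_i$, take a shortest $z$--$z'$ path with nonempty interior in $C_i$. If $z$ and $z'$ were nonadjacent, this path and a shortest $z$--$z'$ path through the ball of radius $i-1$ around $x$ would form an induced cycle of length at least four. So they are adjacent, and the first path closes to an induced cycle, which must be a triangle. Its third vertex lies in $C_i\setminus C_{i+1}$.
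\end{proof}

For $1\le i<L$, put $\tau_i=|T\cap V_i|$ and
\begin{align*}
\alpha_i&=\min\{|\delta(A)| : T\cap V_i\subseteq A\subseteq V_i\},\\
\beta_i&=\min\{|\delta(B)| : T\setminus V_i\subseteq B\subseteq V(H)\setminus V_i\}.
\end{align*}
Adding a pendant vertex to a set enlarges its cut by at most one. Hence,
\[
\alpha_{i+1}\le\alpha_i+\tau_{i+1}-\tau_i
\qquad\text{and}\qquad
\beta_i\le\beta_{i+1}+\tau_{i+1}-\tau_i .
\]
Also, $\alpha_i\le\tau_i$ and $\beta_i\le2k-\tau_i$. So the sequences $\tau_i$, $\tau_i-\alpha_i$, and $\tau_i+\beta_i$ are nondecreasing with values in $\{0,\dots,2k\}$, and the triple $(\tau_i,\alpha_i,\beta_i)$ changes at most $6k$ times. As $L-1\ge7k\cdot57k^2$, there are indices $f$ and $g$ with $g-f\ge56k^2$ such that the triple has a constant value $(\tau,\alpha,\beta)$ for $f\le i\le g$.

\begin{RR}[RR\ref{RR2}]\label{RR2}
If $H-T$ has diameter at least $400k^3$, then find $f$ and $g$ as above, a set $A$ attaining $\alpha_f$, and a set $B$ attaining $\beta_g$. Contract $S=V(H)\setminus(A\cup B)$.
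\end{RR}

\begin{lemma}\label{L:RR2}
The set $S$ in RR\ref{RR2} is a router with $|S|\ge2$. Hence, RR\ref{RR2} is safe.
\end{lemma}
\begin{proof}
The set $S$ contains $V_g\setminus V_f$, so $|S|\ge 2$, and it avoids $T$ because $\tau_f=\tau_g$. By Observation~\ref{O:layers}, no edge joins $A$ and $B$, so $\delta(S)$ is the disjoint union of $\delta(A)$ and $\delta(B)$.

Identify $A$ into a vertex $a$ and $B$ into a vertex $b$, using an isolated vertex for an empty set. Their degrees are $\alpha$ and $\beta$. Since $\alpha_g=\alpha$, Menger's theorem gives $\alpha$ edge-disjoint paths in $H$ from $T\cap V_f$ to the complement of $V_g$. Since $\beta_f=\beta$, it gives $\beta$ edge-disjoint paths from $T\setminus V_g$ to $V_f$. Each of these paths meets all the cliques $K_{f+1},\dots,K_g$, which lie in $S$.

Assume that $\alpha\le\beta$. The other case is the same with $a$ and $b$ exchanged and with $S\setminus V_g$ in place of $S\cap V_f$. There are $\alpha$ edge-disjoint paths between $a$ and $b$. Indeed, an $a$--$b$ cut with fewer than $\alpha\le 2k$ edges would leave one of the disjoint cliques $K_{f+1},\dots,K_g$ entirely on one side. But the vertex among $a,b$ on the other side has at least $\alpha$ edge-disjoint paths to this clique.

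View these $\alpha$ paths as an integral flow from $b$ with unit capacities, and allow all vertices of $Z=\{a\}\cup(S\cap V_f)$ to be sinks. Every cut between $b$ and $Z$ has at least $\beta$ edges, so we can augment the flow to value $\beta$. No augmenting path reaches $a$, since all its edges are already saturated towards it. Decomposing the flow gives $\beta$ edge-disjoint paths from $b$, of which $\alpha$ end at $a$ and the others end in $S\cap V_f$.

Now take $H[S]$. Add a left stub for each edge of $\delta(A)$ and a right stub for each edge of $\delta(B)$, attached at the end of that edge in $S$. Add one further left stub at the end of each of the $\beta-\alpha$ paths that end in $S\cap V_f$. We obtain a system of $\lambda=\max\{\alpha,\beta\}\le2k$ crossing trails.

By Observation~\ref{O:layers}, the left stubs are attached in $V_{f+1}$ and the right stubs outside $V_{g-1}$. So every crossing trail meets $K_i$ whenever $f<i<g$. For every second index $i$ in this range, put $W_i=V_{i+1}\setminus V_{i-1}\subseteq S$. These are at least $27k^2>6\lambda^2$ disjoint sets, and Lemma~\ref{L:switch} applies. Any collection of disjoint pairs in $\delta(S)$ extends to a pairing of all the stubs, and the trails that realize it contain the required paths.
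\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
Apply RR\ref{RR1} and RR\ref{RR2} exhaustively. Each application needs only breadth-first searches and minimum cut computations. By Lemmas~\ref{L:RR1} and~\ref{L:RR2}, it preserves the answer and decreases the number of vertices. At the end, delete $T$, move the demands back to the neighbors of $T$, and discard every demand whose ends coincide.
\end{proof}

\subsection{Polynomial Kernels for Bounded Host Pathwidth}

\begin{proof}[Proof of Theorem~\ref{T:kernels}]
Let $G^*$ be the multigraph given by Theorem~\ref{T:reduction}. Fix any host tree of $G$; it is also a host tree of $G^*$. Put $\Delta=1200k^4$.

The bags along any path of the host tree contain at most $\Delta$ vertices of $G^*$ in total. To see this, take a vertex from the first nonempty bag and a vertex from the last one. A shortest path between them in $G^*$ has at most $400k^3$ vertices and meets every bag in between. As bags are cliques, all the vertices in question lie on this path or next to it, and $400k^3(2k+1)\le\Delta$.

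Hence, $|V(G^*)|\le\Delta$ if $G$ is an interval graph. Likewise, $|V(G^*)|\le\ell\Delta$ for leafage at most $\ell$, since the host tree is then covered by $\ell$ paths.

For the last bound, let $n_q$ be the largest size of a connected vertex set of $G^*$ whose vertices occur only in the bags of some subtree of pathwidth at most $q$. Then $n_0\le2k+1$. For $q\ge1$, choose a path of the subtree as in Observation~\ref{O:pw}(i), and remove from the set the at most $\Delta$ vertices that occur on this path. The rest has at most $2k\Delta$ components, each confined to a subtree of pathwidth at most $q-1$. So $n_q\le\Delta+2k\Delta n_{q-1}$, and therefore $|V(G^*)|\le(2k+1)(3600k^5)^p$ for host pathwidth at most $p$.

It remains to return to the graph class. Subdivide every edge of $G^*$ once, which gives a simple graph on at most $(k+1)|V(G^*)|$ vertices. Then add every missing edge together with a demand between its ends. By Lemma~\ref{L:cancel}, the instance is equivalent. Its graph is complete, so it belongs to all three classes.
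\end{proof}

\section{Kernelization Hardness for Chordal Graphs}\label{S:lower}

\noindent\textbf{Overview.} We reduce from \ESC. Until the last step, we work with directed paths in an acyclic orientation. The main object is a chordal \emph{network} with $4n+1$ sources and $4n+1$ sinks that stores a set $F\subseteq\{0,1\}^n$. Every string is encoded by demands between the sources and the sinks, and these demands can be routed exactly when the string belongs to $F$.

The network is built by recursion on the first bit. The demands that encode this bit use up all the edges that give access to the wrong subnetwork, or all the edges that lead out of it. Other demands cancel the edges that chordality requires at this level. The remaining demands reach the correct subnetwork unchanged.

To be able to forget the orientation, we balance in-degrees and out-degrees with an additional flow. This flow visits the two subnetworks one after the other. Its value therefore grows additively with the depth, rather than doubling at each level.

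\subsection{Routing in Ordered Graphs}

An \emph{ordered graph} is a multigraph with a linear order on its vertices. Each edge is directed from its earlier end to its later end. Demands are pairs $(x,y)$ with $x\le y$, and a \emph{routing} serves them by edge-disjoint directed paths. A demand $(x,x)$ is served by a one-vertex path. A vertex is \emph{balanced} if its in-degree equals its out-degree. Each statement below has a \emph{mirror image}, obtained by reversing the order.

\begin{lemma}\label{L:barrier}
Let $L_1,\dots,L_r$ be disjoint vertex sets of an ordered graph, with union $L$. Suppose that
\begin{enumerate}
\item[(i)] no demand ends in $L$;
\item[(ii)] no edge goes from $L_j$ to $L_i$ with $i<j$;
\item[(iii)] for each $i$, the number of edges from $L_i$ to vertices outside $L$ equals the number of demands that start in $L_i$.
\end{enumerate}
Then, in every routing, each path that meets $L$ starts in some $L_i$, and its vertices in $L$ form an initial segment contained in $L_i$.
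\end{lemma}
\begin{proof}
Let $L_{\ge i}=L_i\cup\dots\cup L_r$. Every path that meets $L_{\ge i}$ uses an edge leaving this set. There are exactly as many such edges as there are paths starting in $L_{\ge i}$. So no other path meets $L_{\ge i}$, and each of these paths leaves it only once. For $i=1$, this shows that the vertices of a path in $L$ form an initial segment. If the path starts in $L_i$, then the segment avoids $L_{\ge i+1}$, and by (ii) it cannot move to a set of smaller index.
\end{proof}

\begin{definition}[Network]
A \emph{network of width $r$} is an ordered graph with distinguished vertices
\[
a<u_1<\dots<u_r<v_1<\dots<v_r<b
\]
that form a clique, where $a$ is the first vertex of the graph and $b$ is the last. The $u_i$ are the \emph{sources} and the $v_j$ are the \emph{sinks}. The distinguished vertices form the \emph{boundary}, and all others are \emph{inner}. The network is \emph{balanced} if all its inner vertices are balanced. It \emph{accepts} a nonnegative integer $r\times r$ matrix $D$ if there is a routing of the multiset with $D_{ij}$ demands $(u_i,v_j)$ for all $i,j$.
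\end{definition}

No such routing visits $a$ or $b$. These two vertices serve only for balancing.

Fix positive integer vectors $\rho$ and $\sigma$. We consider only matrices $D$ with row sums $\rho_1,\dots,\rho_r$ and column sums $\sigma_1,\dots,\sigma_r$. Let $J$ be the all-ones matrix. To \emph{slide} a source or sink $z$ with multiplicity $m$, add a vertex $z'$, join it to $z$ by $m$ edges and to every other boundary vertex by one edge, and let $z'$ replace $z$ in the boundary. We use slides in two operations, which depend on $\rho$ but not otherwise on $D$.
\begin{itemize}
\item \emph{Interleaving the sources.} Slide $u_r,u_{r-1},\dots,u_1$, in this order. The source $u_i$ is slid with multiplicity $\rho_i$, and its replacement $u_i'$ is placed immediately before $u_i$.
\item \emph{Shielding the sources.} Interleave the sources, and then slide $u_1',u_2',\dots,u_r'$, in this order. The source $u_i'$ is slid with multiplicity $\rho_i+r$. The replacements $u_1''<\dots<u_r''$ are placed immediately after $a$.
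\end{itemize}
Interleaving and shielding the sinks are the mirror images of these operations.

\begin{lemma}\label{L:slide}
Let $N'$ and $N''$ arise from a network $N$ by interleaving and by shielding the sources, respectively. The following are equivalent: $N$ accepts $D$; $N'$ accepts $D+J$; $N''$ accepts $D+2J$. The statement for $N'$ remains true if we add further edges entering its sources.

Moreover, every routing of $D$ in $N$ extends to a routing in $N'$ or $N''$ by means of new edges only, none of which enters a source of that network.
\end{lemma}
\begin{proof}
Given a routing in $N$, prolong each path from $u_i$ by its own edge $u_i'u_i$, and route $J$ on the edges $u_i'v_j$. The same step leads from $N'$ to $N''$. This proves one direction and the last statement.

For the other direction, delete $a$ and $b$. In $N'$, cancel the demands of $J$ against the edges $u_i'v_j$. The remaining edges that leave $u_i'$ are the $\rho_i$ edges to $u_i$ and edges to vertices $u_j'$ with $j>i$. Lemma~\ref{L:barrier} applies with $L_i=\{u_i'\}$, whatever edges enter the sources. So every path from $u_i'$ goes directly to $u_i$ and then stays in $N$. We get a routing of $D$ in $N$.

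In $N''$, cancel one copy of $J$ against the edges $u_i''v_j$. The remaining edges that leave $u_i''$ go to vertices $u_j''$ with $j>i$ or to vertices $u_j'$ with $j\ge i$. Put $L_i=\{u_i'',u_i'\}$. Exactly $\rho_i+r$ edges go from $L_i$ to vertices outside $L$, all of them from $u_i'$, and exactly $\rho_i+r$ demands start in $L_i$. By Lemma~\ref{L:barrier}, every path from $u_i''$ goes directly to $u_i'$ and then stays in $N'$. We get a routing of $D+J$ in $N'$.
\end{proof}

\subsection{A Selector for Two Networks}\label{SS:selector}

Let $N_0$ and $N_1$ be disjoint balanced networks of width $r$. Let $\mu$ be the largest entry of $\rho$ and $\sigma$, and put
\[
C=\mu+4r+(r+1)^2 .
\]
We combine $N_0$ and $N_1$ into a balanced network of width $r+4$ in five steps.

\medskip
\noindent\textbf{Step 1: The two sides.} In each of $N_0$ and $N_1$, shield the sources and then the sinks. Then interleave the sources of the first network to get $M_0$, and interleave the sinks of the second to get $M_1$. Each operation uses the row or column sums of the current matrix, which is $D$, then $D+2J$, and then $D+4J$. By Lemma~\ref{L:slide}, the following hold for $x\in\{0,1\}$.
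\begin{itemize}
\item[(P1)] $M_x$ accepts $D+5J$ if and only if $N_x$ accepts $D$. This remains true after adding edges that enter the sources of $M_0$ or leave the sinks of $M_1$.
\item[(P2)] If $N_x$ accepts $D$, then $M_x$ has a routing of $D+5J$ that uses no edge between two sources or between two sinks.
\end{itemize}
From now on, $u_i$ and $v_j$ denote the sources and sinks of $M_x$. Let $\bar u_i$ in $M_0$ and $\bar v_j$ in $M_1$ be the vertices replaced by the last interleaving. The construction gives the following.
\begin{itemize}
\item[(P3)] The order of $M_0$ begins with $a,u_1,\bar u_1,\dots,u_r,\bar u_r$ and ends with $v_1,\dots,v_r,b$. The only inner vertices adjacent to its sources are the $\bar u_i$. The mirror image holds for $M_1$.
\end{itemize}

\noindent\textbf{Step 2: Gluing.} Identify the corresponding sources of $M_0$ and $M_1$, and likewise the sinks. Identify the last vertex of $M_0$ with the first vertex of $M_1$, and call the result $c$. Keep the name $a$ for the first vertex of $M_0$, and $b$ for the last vertex of $M_1$. Add vertices $s,g_0,g_1,t$, and use the order
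\[
a,\ \underbrace{s,u_1,\bar u_1,\dots,u_r,\bar u_r,g_0}_{B_0},\ (\text{rest of }M_0),\ c,\ (\text{rest of }M_1),\ \underbrace{g_1,\bar v_1,v_1,\dots,\bar v_r,v_r,t}_{B_1},\ b .
\]
Apart from edges between $c$ and the sources or sinks, all edges keep their directions. Put
\[
\Lambda=\{s,u_1,\dots,u_r,g_0\},\qquad
\Gamma=\{g_1,v_1,\dots,v_r,t\},\qquad
W=\Lambda\cup\Gamma\cup\{a,b,c\}.
\]
Let every two vertices of $W$ be joined by exactly one edge, and then add $C$ extra copies of each of $sg_1$ and $g_0t$. Finally, join $g_0$ to every $\bar u_i$ and $g_1$ to every $\bar v_j$ by one edge.

\medskip
\noindent\textbf{Step 3: Padding.} A \emph{cut of $B_0$} is the set of edges from a proper nonempty prefix of $B_0$ to the rest of $B_0$. We add parallel copies of edges so that every such cut has exactly $C$ edges.

Write $u_0=s$ and $u_{r+1}=g_0$. Within $B_0$, the edge $u_i\bar u_i$ has multiplicity $\rho_i+4r$, and all other edges have multiplicity one. So, within $B_0$, more edges enter $\bar u_i$ than the at most $2r-1$ that leave it. Add copies of $\bar u_iu_{i+1}$ until these two numbers agree. These copies belong only to the cut immediately after $\bar u_i$. The two cuts next to $\bar u_i$ now have the same size, which is at most $\rho_i+4r+(r+1)^2\le C$. The cut after $s$ has $r+1\le C$ edges. For $i=0,\dots,r$, add copies of $u_iu_{i+1}$ until the cuts between $u_i$ and $u_{i+1}$ have size $C$.

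Every added edge enters one of $u_1,\dots,u_r,g_0$. Pad $B_1$ in the mirror way.

\medskip
For $x\in\{0,1\}$, let $\mathcal{D}_x$ consist of the following demands:
\begin{enumerate}
\item[(a)] the demands of $D+5J$ between the $u_i$ and the $v_j$;
\item[(b)] one demand for each pair in $(\Lambda\times\{c\})\cup(\{c\}\times\Gamma)\cup(\Lambda\times\Gamma)$, except for the pairs $(u_i,v_j)$ with $i,j\in[r]$;
\item[(c)] $C$ copies of each of $(s,g_{1-x})$, $(g_{1-x},t)$, and $(g_x,g_x)$.
\end{enumerate}
The trivial demands in (c) are included so that the following holds.
\begin{itemize}
\item[(P4)] For each vertex, the number of demands that start there and the number that end there do not depend on $x$.
\end{itemize}

\begin{lemma}\label{L:glue}
After Step~3, $\mathcal{D}_x$ has a routing if and only if $N_x$ accepts $D$. This remains true after adding copies of edges incident with $a$ or $b$, and of edges between $c$ and inner vertices of $M_0$ or $M_1$.
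\end{lemma}
\begin{proof}
We treat $x=1$; the case $x=0$ is the mirror image. Delete $a$, $b$, and the trivial demands. Cancel the demands in (b), and cancel the $C$ demands $(g_0,t)$ of (c) against the extra edges $g_0t$. We are left with (a) and with $C$ demands $(s,g_0)$.

As $B_0$ is an interval of the order, a directed path from $s$ to $g_0$ stays in $B_0$ and uses an edge of each of its cuts. Every edge inside $B_0$ belongs to some cut, so $C$ such edge-disjoint paths use all the edges inside $B_0$. These paths also exist. Indeed, all the cuts have size $C$, so every vertex other than $s$ and $g_0$ is balanced within $B_0$, and the edges decompose into $C$ directed paths from $s$ to $g_0$. We may therefore delete these demands together with all the edges inside $B_0$.

Let $Y$ consist of $s,g_0,c,g_1$ and the inner vertices of $M_0$. We check that no remaining edge enters $Y$ from outside.
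\begin{itemize}
\item By (P3), every edge from some $u_i$ to $Y$ either lay inside $B_0$, or went to $c$ or $g_1$ and was cancelled.
\item The inner vertices of $M_1$ come after $Y\setminus\{g_1\}$. The only ones adjacent to $g_1$ are the $\bar v_j$, which come after $g_1$.
\item The vertices $v_j$ and $t$ come after all of $Y$.
\end{itemize}
Thus, the paths for (a) avoid $Y$. They also avoid $t$, which comes after their ends. Deleting $Y$ and $t$ leaves $M_1$ without its first and last vertices, without the edges between its sources, and with some added edges that leave its sinks. The lemma follows from (P1) and (P2).
\end{proof}

\noindent\textbf{Step 4: Removing the gates.} Regard $W$ as the boundary, $s$ as a source, and $t$ as a sink. Call $g_0,c,g_1$ the \emph{gates}. Demands both start and end at a gate, so we replace each gate by a source and a sink. For $g=g_0,c,g_1$ in turn, do the following.
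\begin{enumerate}
\item Add a source $u_g$ immediately before $g_0$ and a sink $v_g$ immediately after $g_1$. Join them to each other and to every boundary vertex other than $g$ by single edges.
\item Join $u_g$ to $g$ by as many edges as there are demands starting at $g$, and let these demands start at $u_g$ instead. Join $g$ to $v_g$ by as many edges as there are demands ending at $g$, and let these demands end at $v_g$ instead. In particular, $(g,g)$ becomes $(u_g,v_g)$.
\item For each edge of item~1 that leaves $u_g$ or enters $v_g$ and is not incident with $a$ or $b$, add one demand between its ends. Remove $g$ from the boundary.
\end{enumerate}
Property (P4) is preserved. Hence, the multiplicities in item~2 depend on neither $x$ nor $D$. They are positive because of the demands in (b).

Each round gives an equivalent instance. To see this, delete $a$ and $b$, and cancel the demands of item~3. All the remaining edges that leave $u_g$ go to $g$, and there is one for each demand that starts at $u_g$. By Lemma~\ref{L:barrier}, the paths from $u_g$ go directly to $g$, and no other path visits $u_g$. The mirror image holds for $v_g$. Deleting $u_g$ and $v_g$ from the paths thus gives a routing of the previous demands. Conversely, such a routing is prolonged along the edges of item~2.

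After the three rounds, we have a network of width $r+4$, and every demand goes from a source to a sink.

\medskip
\noindent\textbf{Step 5: Balancing.} The inner vertices of $N_0$ and $N_1$ have received no new edges, so they are still balanced. Every other inner vertex $z$ of $M_0$ was once a source or a sink, so it is adjacent to both $a$ and $c$. Balance it with copies of $az$ or of $zc$. In $M_1$, use copies of $cz$ or of $zb$ in the same way. Finally, balance each of $z=g_0,g_1,c$ with copies of $az$ or of $zb$. These additions are covered by Lemma~\ref{L:glue} and do not affect the argument in Step~4. We have proved the following.

\begin{lemma}\label{L:selector}
Steps~1--5 give a balanced network $\mathrm{Sel}(N_0,N_1)$ of width $r+4$. There are nonnegative integer matrices $E_0$ and $E_1$, depending only on $\rho$ and $\sigma$, with equal row sums and equal column sums, such that for every $D$ with row sums $\rho$ and column sums $\sigma$ and every $x\in\{0,1\}$,
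\[
\mathrm{Sel}(N_0,N_1)\text{ accepts }\widehat D+E_x
\quad\Longleftrightarrow\quad
N_x\text{ accepts }D .
\]
Here, $\widehat D$ is $D$ with zero rows and columns added for the four new sources and the four new sinks.
\end{lemma}

Next, we verify chordality. A clique decomposition of a network is \emph{rooted} if a designated root bag contains the boundary.

\begin{lemma}\label{L:chordal}
If $N_0$ and $N_1$ have rooted clique decompositions, then so does $\mathrm{Sel}(N_0,N_1)$. Its host tree arises by joining a new node by three paths to the two old roots and to the new root.
\end{lemma}
\begin{proof}
For each slide, append a new root bag that consists of the current boundary and the new vertex. This gives rooted clique decompositions of $M_0$ and $M_1$. The $r$ bags of the last interleaving in $M_0$ contain only vertices of $W$ and vertices $\bar u_i$, so they remain cliques when we add $g_0$ to them. Similarly, add $g_1$ to the last $r$ bags of $M_1$. Join both roots to a new root with bag $W$. For each round of Step~4, append a root bag that consists of the boundary before that round together with $u_g$ and $v_g$. Steps~3 and~5 add only parallel copies of existing edges.
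\end{proof}

\subsection{A Network That Stores a Set Family}

\begin{lemma}\label{L:store}
Given $n\ge1$ and $F\subseteq\{0,1\}^n$, we can compute in time polynomial in $n+|F|$ a balanced network $N_F$ of width $4n+1$ and nonnegative integer matrices $E_{j,x}$, for $j\in[n]$ and $x\in\{0,1\}$, with the following properties.
\begin{enumerate}
\item[(i)] $N_F$ accepts $\sum_{j=1}^nE_{j,x_j}$ if and only if $x_1\dots x_n\in F$.
\item[(ii)] The entries of each $E_{j,x}$ sum to $\Oh(n^3)$. The sources and sinks have degree $\Oh(n^3)$, and $a$ and $b$ have degree $\Oh(n^5)$.
\item[(iii)] $N_F$ has a rooted clique decomposition. If every string in $F$ has at most $d$ ones, then its host tree has pathwidth at most $d+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first define a matrix $D(w)$ of order $4|w|+1$ for each binary string $w$. For the empty string, it is the $1\times1$ matrix $(2)$. For a bit $x$, put $D(xw)=\widehat{D(w)}+E_x$, with $E_x$ from Lemma~\ref{L:selector}. By induction, the row and column sums of $D(w)$ are positive and depend only on $|w|$. So the matrix $E_x$ used here depends only on $x$ and $|w|$. Unrolling the recursion gives $D(x_1\dots x_n)=\sum_jE_{j,x_j}$, where we absorb the initial entry $2$ into both $E_{n,0}$ and $E_{n,1}$.

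Now let $F$ be a set of strings of a common length $h\le n$. We define a network $N_F$ of width $4h+1$.
\begin{itemize}
\item If $F=\emptyset$, then $N_F$ is a simple complete graph on its boundary.
\item If $F\ne\emptyset$ and $h=0$, then $N_F$ is the same graph with the edge $u_1v_1$ doubled.
\item Otherwise, $N_F=\mathrm{Sel}(N_{F_0},N_{F_1})$, where $F_x=\{w: xw\in F\}$.
\end{itemize}
In the first case, no matrix $D(w)$ is accepted, because the first source has more demands than usable edges. For $h=0$, it has two demands and one edge. For $h\ge1$, write the width as $r+4$; the source then has at least $C\ge4r+6$ demands and only $2r+7$ edges. In the second case, the matrix $(2)$ is accepted. Property (i) follows by induction from Lemma~\ref{L:selector}.

For (ii), note that the row and column sums of $\widehat D+E_x$ are at most $C+\Oh(r)=\mu+\Oh(r^2)$. Hence, $\mu$ and $C$ are $\Oh(n^3)$ at every level, and the entries of $E_x$ sum to $3C+\Oh(r^2)=\Oh(n^3)$. The sources and sinks of a selector have degree $\Oh(C)$. Each selector adds $\Oh(n)$ vertices. Each of the $\Oh(n)$ vertices other than $c$ that are treated in Step~5 has degree $\Oh(n^3)$. So the selector adds $\Oh(n^4)$ edges, apart from those that balance $c$.

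Let $a_x$ and $b_x$ be the degrees of the first and last vertices of $N_x$. As $N_x$ is balanced, $|a_x-b_x|$ is at most the total degree of its sources and sinks, which is $\Oh(n^4)$. Just before $c$ is balanced, it has in-degree at least $b_0\ge a_0-\Oh(n^4)$ and out-degree at most $a_1+\Oh(n^4)$. The final degree of $a$ is therefore at most
\[
a_0+\max\{0,a_1-a_0\}+\Oh(n^4)=\max\{a_0,a_1\}+\Oh(n^4).
\]
Over $n$ levels, this gives $\Oh(n^5)$, and the same bound follows for $b$. The recursion makes at most $2n|F|+1$ calls, so the construction takes polynomial time.

For (iii), use a single bag in the two base cases and Lemma~\ref{L:chordal} otherwise. We show by induction on $d\ge-1$ that the bound holds even with a path appended at the root. If $F=\emptyset$, which is forced when $d=-1$, then the tree is a path. Otherwise, remove the path that starts at the far end of the appended path and always descends to side~$0$. Each remaining component is the host tree of some $N_{F'}$ with a path appended at its root, where the strings in $F'$ have at most $d-1$ ones. Observation~\ref{O:pw}(ii) completes the induction.
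\end{proof}

\subsection{The Reduction from Exact Set Cover}

\begin{lemma}\label{L:reduction}
An instance $(n,\mathcal{F})$ of \ESC{} can be transformed in polynomial time into an equivalent instance of \EDP{} on a connected simple chordal graph with $k=\Oh(n^{12})$. If all sets have size at most $d$, then the graph has host pathwidth at most $d+4$.
\end{lemma}
\begin{proof}
Let $F$ be the set of characteristic vectors of the members of $\mathcal{F}\cup\{\emptyset\}$. Take $n$ disjoint copies $N^1,\dots,N^n$ of $N_F$. For $i,j\in[n]$, let $\mathcal{Q}_{j,i}$ be the multiset that consists of the demands of $E_{j,1}$ in $N^i$ and the demands of $E_{j,0}$ in every other copy.

For a function $\pi\colon[n]\to[n]$, Lemma~\ref{L:store}(i) shows that the multiset union of the $\mathcal{Q}_{j,\pi(j)}$ has a routing in the copies if and only if $\pi^{-1}(i)\in\mathcal{F}\cup\{\emptyset\}$ for every $i$. Call such a function \emph{good}. A good function exists if and only if $(n,\mathcal{F})$ is a Yes-instance.

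\medskip
\noindent\textbf{Choosing $\pi$.} For each $j$, add vertices $y_j,z_j$ and the demand $(y_j,z_j)$. For each $i$ and $j$, add a path $P_{j,i}$ from $y_j$ to $z_j$ with $2|\mathcal{Q}_{j,i}|$ new internal vertices. Split these vertices into consecutive pairs. This gives a private edge $e_q$ of $P_{j,i}$ for each occurrence $q=(u,v)$ of a demand in $\mathcal{Q}_{j,i}$. For each such occurrence, add vertices $q^-,q^+$ and the demand $(q^-,q^+)$. Join $q^-$ to $u$ and to the tail of $e_q$, and join $v$ and the head of $e_q$ to $q^+$. The members of $\mathcal{Q}_{j,i}$ themselves are not demands of the instance.

In the order, the vertices $y_j$ and $q^-$ come first. They are followed by the interiors of the paths $P_{j,i}$, each in its natural order, then by the copies, and then by the vertices $z_j$ and $q^+$.

Suppose that $\pi$ is good. Route $(y_j,z_j)$ along $P_{j,\pi(j)}$. Route $(q^-,q^+)$ through the copies for $q\in\mathcal{Q}_{j,\pi(j)}$, and through $e_q$ for every other occurrence $q$.

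Conversely, consider a routing. No edge leaves a vertex $q^+$, so $(y_j,z_j)$ is served by some path $P_{j,\pi(j)}$. Let $q=(u,v)\in\mathcal{Q}_{j,\pi(j)}$. The only edge that leaves the tail of $e_q$ is taken, so the path for $(q^-,q^+)$ starts with $q^-u$. It then stays in that copy until its last edge, which is $vq^+$. Hence, $\pi$ is good.

\medskip
\noindent\textbf{Forgetting the directions.} We use the argument of Vygen~\cite{Vygen}. Add a new first vertex $a^*$ and a new last vertex $b^*$. For every other vertex $z$, add copies of $a^*z$ or of $zb^*$ until
\begin{equation}\label{E:euler}
\text{out-degree}(z)-\text{in-degree}(z)
=\#\{\text{demands starting at }z\}-\#\{\text{demands ending at }z\}.
\end{equation}
The inner vertices of the copies are balanced and carry no demands, so they receive no edges. Summing~\eqref{E:euler} shows that $a^*$ and $b^*$ have the same degree $K$. Add $K$ demands $(a^*,b^*)$, so that~\eqref{E:euler} holds at every vertex.

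The paths for the old demands cannot visit $a^*$ or $b^*$. Once these paths are removed, all vertices other than $a^*$ and $b^*$ are balanced, so the remaining edges decompose into $K$ directed paths from $a^*$ to $b^*$. The existence of a routing is therefore unchanged.

Now sum~\eqref{E:euler} over a prefix $X$ of the order. We find that $|\delta(X)|$ equals the number of demands that start in $X$ and end outside it. In an undirected solution, each of the corresponding paths must thus use exactly one edge of $\delta(X)$, and all other paths use none. So no path, traversed from its start, ever enters a prefix from outside. Every undirected solution is therefore a routing, and we may forget the directions.

\medskip
\noindent\textbf{Making the graph chordal and simple.} Let $Z$ be the set of all vertices except the inner vertices of the copies. For every nonadjacent pair in $Z$, add an edge and a demand. By Lemma~\ref{L:cancel}, the undirected instance is equivalent. A clique decomposition is obtained by joining a node with bag $Z$ to the roots of the $n$ copies. By Lemma~\ref{L:store}(iii) and Observation~\ref{O:pw}(ii), its host tree has pathwidth at most $d+3$.

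Finally, keep one edge of each class of parallel edges, and subdivide the others once. This does not change the answer. Each new vertex forms a triangle with its two neighbors, and we attach this triangle as a leaf bag. The graph is now simple, connected, and chordal. By Observation~\ref{O:pw}(iii), its host pathwidth is at most $d+4$.

\medskip
\noindent\textbf{The number of demands.} By Lemma~\ref{L:store}(ii), each of the $n^2$ multisets $\mathcal{Q}_{j,i}$ has size $\Oh(n^4)$. So the gadget that chooses $\pi$ has $\Oh(n^6)$ vertices, edges, and demands, and $|Z|=\Oh(n^6)$. The boundary vertices of the copies have total degree $\Oh(n^6)$, which gives $K=\Oh(n^6)$. Completing $Z$ adds $\Oh(n^{12})$ demands.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:exponent}]
Let $p\ge7$ and $d=p-4$. By Lemma~\ref{L:reduction}, a compression of size $\Oh(k^{d/12-\varepsilon})$ for host pathwidth at most $p$ would compress \ESC{} with sets of size $d$ to $\Oh(n^{d-12\varepsilon})$ bits. By Proposition~\ref{P:dm}, this implies \NPoly, which proves Theorem~\ref{T:exponent}.

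A polynomial compression for all chordal graphs would be such a compression for sufficiently large $p$. Moreover, with no bound on the set sizes, Lemma~\ref{L:reduction} is a polynomial parameter transformation, so Proposition~\ref{P:wk} gives \WK-hardness. This proves Theorem~\ref{T:main}.
\end{proof}

\section{Conclusion}\label{S:concl}

We showed that \EDP{} has no polynomial kernel on chordal graphs unless \NPoly. High degrees and long distances can always be reduced, so the obstruction is repeated branching of the host tree. For host pathwidth $p$, the optimal exponent of a kernel is $\Theta(p)$ under the same assumption. We have not optimized the constants in this exponent, and on split graphs, threshold graphs, and clique paths, the specialized kernels of~\cite{CGWZ} are smaller than ours.

Our results concern \EDP{} only; we do not treat the vertex-disjoint half of the question in~\cite{CGWZ}. They also do not decide the case of well-partitioned chordal graphs, raised in the same paper. That class has unbounded host pathwidth, but so does the class of block graphs, which has a polynomial kernel.

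\begin{question}
Does \EDP{} admit a polynomial kernel on well-partitioned chordal graphs? Does it admit one on strongly chordal graphs?
\end{question}

\end{document}
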